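\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\av}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Peak gap and line shape in disordered bosonic Mott insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gap that spectroscopy assigns to a disordered Mott insulator is the
distance between its particle and hole peaks. We derive rigorous
asymptotic laws for this peak gap in the infinite Bose-Hubbard model at
small hopping, for every integer filling and every dimension $d$. Weak
disorder of standard deviation $\sigma$ reduces it by an amount
proportional to $\sigma^{4/3}$ for $d=1$, to $\sigma^2\ln(1/\sigma)$ for
$d=2$, and to $\sigma^2$ for $d\geq3$, with coefficients that are exact
to all orders in the hopping. The formal gap, by contrast, decreases at
least linearly. In one dimension the limiting line shape is independent
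of the disorder distribution, and two thirds of its weight lie inside
the gap of the pure system. When the disorder dominates the hopping, the
line at every wave vector reproduces the disorder distribution.
\end{abstract}

\maketitle

Ultracold atoms in optical lattices make it possible to study the
combined effect of interaction and disorder in a system with a known
Hamiltonian. They realize the Bose-Hubbard (BH) model
\cite{fisher,jaksch} and its Mott insulating phase \cite{greiner}.
Disorder has been supplied by a second, incommensurate lattice
\cite{fallani} and by laser speckle \cite{pasienski}. The excitations of
lattice bosons can be probed by Bragg spectroscopy \cite{clement}, and
the zero-momentum spectral function of atoms in a speckle potential has
been measured by radio-frequency transfer \cite{volchkov}.

The formal gap $\Delta$ of the disordered Mott insulator is governed by
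rare regions in which the potential is nearly extremal
\cite{fisher,freericks,pollet,gurarie}. Knap, Arrigoni, and von der
Linden \cite{knap} computed spectral functions of the chain with the
variational cluster approach, using clusters of eight sites and 256
disorder configurations. They found that the lowest poles carry almost
no weight, and they introduced the peak gap $\Delta^{mp}$ as the
quantity that an experiment sees. They also found that the spectra
depend strongly on the disorder distribution. Later work treated the
Bragg response of finite chains \cite{roux} and obtained spectral
functions from a resummed hopping expansion \cite{souza} and from
real-space dynamical mean-field theory \cite{schindler}. These results
rest on finite systems or on approximations without error bounds.
Rigorous results cover the pure Mott phase \cite{ffu} and the
quasiparticle bands of weakly coupled, translation invariant lattice
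systems \cite{datta,yarotsky}. To our knowledge, the dependence of
$\Delta^{mp}$ on the disorder has not been derived for the interacting
model.

In this paper we derive it in the thermodynamic limit, for all hopping
strengths below a threshold that does not shrink as the disorder tends
to zero. The model and the two gaps are defined in
Sec.~\ref{sec:model}. In Sec.~\ref{sec:method} we reduce the lowest
particle and hole bands exactly to random one-body matrices. The
results are given in Sec.~\ref{sec:results}, the main ones being
Eqs.~(\ref{eq:limit}) and (\ref{eq:peak}). For a single particle the
corresponding laws are known: the line shape in one dimension is due to
Halperin \cite{halperin} and is familiar from molecular aggregates
\cite{fidder}, and the shifts for $d\geq2$ are those of the Born
approximation. What is new is that they hold for an excitation of a
correlated ground state which itself responds to the disorder, and that
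for $d\leq2$ the interaction enters only through the band edge, mass,
and residue of the pure system. Section~\ref{sec:conclusion} summarizes
the findings and their limits.

\section{\label{sec:model}Disordered Bose-Hubbard model}

Let $\Lambda$ be a periodic box in $\mathbb Z^d$ and let $n\geq1$ be the
filling. Energies are measured in units of the on-site repulsion. With
the chemical potential $\mu=n-1/2$, the Hamiltonian is, up to a
constant,
\begin{equation}
 H=-t\sum_e T_e+\sum_x\left(\tfrac12\hat m_x^2+\epsilon_x\hat m_x\right).
 \label{eq:H}
\end{equation}
Here $\hat m_x=b_x^\dagger b_x-n$, the first sum runs over
nearest-neighbor bonds $e=\{x,y\}$, and
$T_e=b_x^\dagger b_y+b_y^\dagger b_x$. The occupation numbers are not
truncated. Another value of $\mu$ within the Mott phase would shift the
particle and hole energies by opposite amounts and leave both gaps
unchanged.

We write $\epsilon_x=\sigma\xi_x$, where the $\xi_x$ are independent,
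identically distributed, bounded random variables with mean zero and
variance one. The distribution of $\epsilon_x$ is called $q$, the end
points of its support are $\epsilon_{\min}$ and $\epsilon_{\max}$, and
$\av$ denotes the average. After subtraction of the mean, this class
contains both shapes used in Ref.~\cite{knap}, the $\beta$ distribution
and the truncated exponential distribution. Throughout we assume
\begin{equation}
 |\epsilon_x|\leq a<1/4,\qquad 0<t\leq t_0,
 \label{eq:range}
\end{equation}
where $t_0>0$ depends only on $n$, $d$, and $a$.

Let $K$ be $H$ minus its ground-state energy, and let
$\langle\cdot\rangle$ be the ground-state expectation value. The averaged
particle and hole spectral functions are the measures
\begin{align*}
 A_+(k,E)&=\lim_{\Lambda\to\mathbb Z^d}
   \av\langle b_k\,\delta(E-K)\,b_k^\dagger\rangle,\\
 A_-(k,E)&=\lim_{\Lambda\to\mathbb Z^d}
   \av\langle b_k^\dagger\,\delta(E-K)\,b_k\rangle .
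\end{align*}
We restrict them to $E<3/4$, which will be seen to select the lowest
bands. In the pure system they take the form
$Z_\pm(k)\,\delta(E-E_\pm(k))$. We set
\[
 E_\pm(k)=E_\pm(0)+D_\pm|k|^2+O(|k|^4),\quad Z_\pm=Z_\pm(0),
\]
so that the pure gap is $\Delta_0=E_+(0)+E_-(0)$.

The formal gap $\Delta$ is the sum of the lower edges of the two
densities of states $\int dk\,A_\pm(k,E)$. To define the peak gap, let
$A_\pm^\eta$ be $A_\pm$ convolved with a Lorentzian of half width
$\eta$. Then $\Delta^{mp}$ is the sum of the two energies at which
$A_+^\eta(0,E)$ and $A_-^\eta(0,E)$ are largest in the lower half of the
band, $E\leq1/2$. If a maximum is attained more than once, our
statements hold for every choice.

\section{\label{sec:method}Coupled cluster approach}

We use the exponential ansatz for the ground state that goes back, in
the rigorous setting, to Kirkwood and Thomas \cite{kirkwood,datta}. The
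choice of norms and the orthogonalization of the band states follow
Yarotsky \cite{yarotsky}, who treated bounded perturbations and
constructed the band for translation invariant systems. Locality is
obtained from the linked-cluster argument of series expansions
\cite{gelfand}. Since we need unbounded hopping operators and the
dependence on an arbitrary potential, we give the construction in full.

Fix $a'$ with $a<a'<1/4$, and put $\nu_+=n+1$ and $\nu_-=n$. We drop the
index $\pm$ where possible. In this section $C$ denotes constants that
depend only on $n$, $d$, and $a'$. We show that, for every potential
with $|\epsilon_x|<a'$ and for each band, there are real symmetric
matrices $h$ and $Q$, indexed by the sites, with the following
properties.

(i) For every function $f$ that vanishes for $E\geq3/4$,
\begin{equation}
 \langle b_x f(K)b_y^\dagger\rangle=[Qf(h)Q]_{xy}.
 \label{eq:red}
\end{equation}
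For holes, $b$ and $b^\dagger$ are interchanged.

(ii) There is an expansion $h=\sum_{j\geq0}t^jh^{(j)}$ with
$|h^{(j)}_{xy}|\leq Ct_1^{-j}$, where $t_1>0$ is independent of
$\Lambda$. The entry $h^{(j)}_{xy}$ vanishes for $|x-y|>j$ and depends
only on the lattice and the potential within distance $j$ of $x$. It is
analytic, with the same bound, for complex $|\epsilon_x|<a'$. The same
holds for $Q$.

(iii) Adding a constant $s$ to the potential changes $h$ into $h\pm s$.

(iv) The lowest orders are
$h^{(0)}_{xy}=(1/2\pm\epsilon_x)\delta_{xy}$ and $Q^{(0)}=\sqrt\nu$. The
matrix $h^{(1)}$ has only nearest-neighbor entries, and these equal
$-\nu$ in the pure system.

To prove this we give each bond its own complex hopping amplitude,
$|t_e|<t_2$, and allow complex $|\epsilon_x|<a'$. Basis states
$|m\rangle$ are labeled by the eigenvalues $m_x$ of $\hat m_x$. Every
sector of fixed charge $\sum_xm_x$ is finite dimensional. Define
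\[
 R(m)=\sum_xm_x^2,\qquad
 \cE(m)=\tfrac12R(m)+\sum_x\epsilon_xm_x ,
\]
and let $R_e(m)=m_x^2+m_y^2$ for $e=\{x,y\}$. Then
\begin{equation}
 |\cE(m)-\tfrac12R(m)|\leq a'R(m),\quad
 \sum_eR_e(m)=2dR(m).
 \label{eq:R}
\end{equation}
The operators $c_m=\prod_{x:\,m_x\neq0}|m_x\rangle\langle0|_x$ commute
with each other, and a product of them vanishes if two supports overlap.
We look for the ground state in the form $\Omega=e^S|0\rangle$, where
$S=\sum s_mc_m$ runs over the neutral configurations $m\neq0$. The
commutator of the on-site part of $H$ with $c_m$ is $\cE(m)c_m$. Hence
$\Omega$ is an eigenvector if
\begin{equation}
 s_m=\frac1{\cE(m)}\sum_et_e\langle m|\tilde T_e|0\rangle ,
 \label{eq:KT}
\end{equation}
where $\tilde O=e^{-S}Oe^S$ for any operator $O$.

Only the part $S_e$ of $S$ whose supports meet $e$ enters $\tilde T_e$,
and $S_e^3=0$. Thus $\tilde T_e|0\rangle$ is a polynomial of degree at
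most four in the $s_m$. A hopping matrix element on $e=\{x,y\}$ is at
most $C(1+|m_x|+|m_y|)$. Therefore, if $m^1,\dots,m^j$ all meet $e$,
\begin{equation}
 \|c_{m^1}\cdots T_e\cdots c_{m^j}|0\rangle\|_1
 \leq C\prod_{i=1}^jR_e(m^i),
 \label{eq:term}
\end{equation}
where $\|\cdot\|_1$ is the sum of the moduli of the coefficients. We use
the norm
\[
 \|S\|=\max_x\sum_{m:\,m_x\neq0}R(m)|s_m| ,
\]
for which $\sum_mR_e(m)|s_m|\leq2\|S\|$. A term of the form
(\ref{eq:term}) is excited at a given site $x$ only if $x\in e$ or $x$
lies in the support of some $m^i$. In the first case there are $2d$
bonds. In the second case we sum first over the other configurations,
then over $e$ by means of \eq{eq:R}, and last over $m^i$. Since
$|\cE(m)|\geq R(m)/4$, each multilinear part of the right-hand side of
\eq{eq:KT} has norm at most $Ct_2$. For small $t_2$ the right-hand side
is therefore a contraction of the ball $\|S\|\leq1$. Its fixed point is
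analytic in all $t_e$ and $\epsilon_x$.

Let $K$ be $H$ minus the eigenvalue of $\Omega$. From
$\tilde K|0\rangle=0$ we obtain
$\tilde K|m\rangle=[\tilde K,c_m]|0\rangle$, that is,
\[
 \tilde K=\cE+W,\qquad
 W|m\rangle=-\sum_et_e[\tilde T_e,c_m]|0\rangle .
\]
The commutator vanishes unless $m$ meets $e$, so that
Eqs.~(\ref{eq:R}) and (\ref{eq:term}) give
\begin{equation}
 \|W|m\rangle\|_1\leq Ct_2R(m).
 \label{eq:W}
\end{equation}
Let a prime denote the restriction to $m\neq0$. For real $z\leq0$ we
have $|\cE(m)-z|\geq R(m)/4$, and a Neumann series inverts
$\tilde K'-z$ in every sector. For real parameters $\Omega$ is thus the
unique ground state. In the neutral sector the left null vector of
$\tilde K$ with $\chi(|0\rangle)=1$ is
\[
 \chi(\psi)=\langle0|\psi\rangle-\langle0|W\tilde K'^{-1}|\psi'\rangle ,
\]
and $|\chi(\psi)|\leq\|\psi\|_1$ for small $t_2$. Since it is unique,
$\langle O\rangle=\chi(\tilde O|0\rangle)$ for real parameters.

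In the sectors of charge $\pm1$ there are $|\Lambda|$ configurations
with $R=1$, and all others have $R\geq3$. It follows from \eq{eq:R} that
\[
 |\cE(m)-z|\geq(1/4-a')R(m)
\]
on the circle $|z-1/2|=1/4$ and for real $z\leq1/4$. For these $z$,
\eq{eq:W} and the Neumann series yield
$\|R(\tilde K-z)^{-1}\psi\|_1\leq C\|\psi\|_1$. The bound persists when
$W$ is scaled to zero. Hence the circle encloses exactly $|\Lambda|$
eigenvalues, and for real parameters these are all the levels below
$3/4$. The part of $S$ whose supports contain a given site has square
zero, which gives $\|\tilde b_y^\dagger|0\rangle\|_1\leq C$ and
$\|\tilde b_x|m\rangle\|_1\leq C[1+R(m)]$. Here $\tilde b^\dagger$ means
$e^{-S}b^\dagger e^S$, and the same bounds hold with $b$ and $b^\dagger$
interchanged. The moments
\[
 (M_i)_{xy}=\frac{-1}{2\pi \mathrm i}\oint dz\,z^i\,
 \chi\big(\tilde b_x(\tilde K-z)^{-1}\tilde b_y^\dagger|0\rangle\big),
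\]
with $i=0,1$, are therefore analytic and bounded by $C$.

Now set $t_e=0$ outside some set of bonds. For real parameters the
ground state factorizes over the connected components, each of which
conserves its charge. Thus $(M_i)_{xy}$ depends only on the component of
$x$, and it vanishes if $y$ lies outside that component. Consequently, a
monomial in the $t_e$ can occur in the Taylor series of $(M_i)_{xy}$
only if its bonds form a connected set containing $x$ and $y$. Its
coefficient depends only on the potential on this set. Putting $t_e=t$
and using Cauchy's estimate, we obtain property (ii) for $M_0$ and
$M_1$.

At $t=0$ we have $M_0=\nu$. If $t_1$ is small enough, the absolute row
and column sums of $M_0/\nu-1$ are therefore at most $1/2$ for complex
$|t|\leq t_1$. The binomial series then defines
\[
 Q=M_0^{1/2},\qquad h=Q^{-1}M_1Q^{-1}.
\]
These matrices are bounded and analytic. They inherit (ii), because
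orders and ranges add under multiplication.

For real parameters, let $Y$ map the site $y$ to the projection of
$b_y^\dagger\Omega/\|\Omega\|$ onto the $|\Lambda|$ lowest levels. Then
$M_i=Y^\dagger K^iY$. Hence $YQ^{-1}$ is a unitary map onto the span of
these levels, and it transforms $K$ into $h$. This proves (i). A
constant potential leaves $\Omega$ unchanged and shifts $K$ by $s$ times
the charge, which proves (iii). In (iv), the diagonal of $h^{(1)}$
vanishes because $b_x\to(-1)^{|x|}b_x$ reverses the sign of $t$. The
remaining statements are degenerate perturbation theory to first order.

By (ii), for $t\leq t_1/2$ the matrices $h$ and $Q$ have limits on
$\mathbb Z^d$, and all moments of $A_\pm$ converge. We let the matrices
act on random wave functions $\psi(x)=e^{\mathrm ikx}u(\theta_x\xi)$,
where $\theta_x$ translates the disorder, with the norm
$\|\psi\|^2=\av|\psi(0)|^2$. A translation covariant matrix $X$ has norm
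at most $\sum_y\sup|X_{0y}|$ on this Hilbert space. With $e_k$ the plane
wave, \eq{eq:red} becomes
\begin{equation}
 A(k,E)=\big(Qe_k,\delta(E-h)\,Qe_k\big).
 \label{eq:A}
\end{equation}
In the pure system $E(k)=1/2-2\nu t\sum_i\cos k_i+O(t^2)$. The remainder
is even and analytic in $k$, and its second derivatives are $O(t^2)$.
For small $t_0$ we thus have
\begin{equation}
 E(k)-E(0)\geq t|k|^2/C
 \label{eq:disp}
\end{equation}
on the Brillouin zone, together with $D=\nu t+O(t^2)$ and $Z=\nu+O(t)$.

\section{\label{sec:results}Results}

We begin with weak disorder, $\sigma\to0$, at fixed hopping and fixed
distribution of $\xi_x$. Define the energy scales
\begin{equation}
 w_\pm=
 \begin{cases}
  \sigma^{4/3}D_\pm^{-1/3}, & d=1,\\[2pt]
  \sigma^2\ln(1/\sigma)/(2\pi D_\pm), & d=2,\\[2pt]
  \kappa_\pm\sigma^2, & d\geq3,
 \end{cases}
 \label{eq:w}
\end{equation}
where $\kappa_\pm>0$ is given in \eq{eq:kappa} below. Our main result is
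that, \emph{for every $0<t\leq t_0$,}
\begin{equation}
 w_\pm A_\pm\big(0,E_\pm(0)+w_\pm u\big)\longrightarrow Z_\pm F_d(u)
 \label{eq:limit}
\end{equation}
\emph{weakly as measures in $u$. For $d\geq2$ the limit is
$F_d(u)=\delta(u+1)$. For $d=1$ it is the probability density with}
\begin{equation}
 \int du\,e^{-su}F_1(u)=\av\exp(\Theta s^{3/2}),\quad s\geq0 .
 \label{eq:F}
\end{equation}
Here $\Theta=\frac12\int\mathcal L_1(x)^2dx$, and $\mathcal L_s$ is the
local time up to time $s$ of a Brownian motion with generator
$d^2/dx^2$. Equation~(\ref{eq:F}) is the Feynman-Kac form of Halperin's
zero-momentum line for a white-noise potential \cite{halperin}; see
Ref.~\cite{gu} for its real-time version.

To derive \eq{eq:limit}, we expand in $\sigma$. By (ii) and Cauchy's
estimate,
\[
 h=h_0+\sigma V_1+\sigma^2V_2+O(\sigma^3)
\]
in norm, and $Qe_0=\sqrt Z\,e_0+O(\sigma)$. It is therefore enough to
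find the spectral measure of $h$ in the state $e_0$. The linear term has
the form
\[
 (V_1)_{xx'}=\sum_y\xi_y\,\lambda(x-y,x'-y),
\]
with a real, symmetric, exponentially decaying vertex $\lambda$. The
vertex is nonlocal, because the potential also acts on the virtual
particle-hole pairs around the excitation. However, (iii) fixes its
total strength to all orders in $t$:
\begin{equation}
 \hat\lambda(0)=\pm1,\qquad
 \hat\lambda(p)=\sum_{v,v'}\lambda(v,v')e^{\mathrm ipv}.
 \label{eq:ward}
\end{equation}
Put $g=w/\sigma^2$ for $d\leq2$, and
\[
 g=\int\frac{d^dp}{(2\pi)^d}\,\frac{|\hat\lambda(p)|^2}{E(p)-E(0)}
 \quad\text{for } d\geq3 .
\]
Let $h_1=h_0+\sigma V_1$. In Appendix~\ref{app:a} we prove that the
spectral measure of $[h_1-E(0)]/(\sigma^2g)$ in the state $e_0$
converges to $F_d$. For $d\leq2$ we have $\|h-h_1\|/w\to0$. The rescaled
resolvents of $h$ and $h_1$ then differ by $o(1)$ off the real axis, and
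\eq{eq:limit} follows.

For $d\geq3$ the term $V_2$ contributes. Let $z=E(0)+\sigma^2\zeta$ with
$\mathrm{Im}\,\zeta>0$, and define the bounded family of vectors
$\psi=\sigma^2(h-\bar z)^{-1}e_0$. The Stieltjes transform that we need
is $\gamma=(\psi,e_0)$. By the result of the Appendix,
$\sigma^2(h_1-z)^{-1}e_0\to-e_0/(g+\zeta)$ in norm. The resolvent
identity thus gives
\[
 -(g+\zeta)\gamma=1-(\psi,V_2e_0)+o(1).
\]
Moreover $\|[h_0-E(0)]\psi\|=O(\sigma)$. By \eq{eq:disp}, every weak
limit point of $\psi$ is translation invariant, and by ergodicity it is
a multiple of $e_0$. Hence $(\psi,V_2e_0)=\gamma\,(e_0,V_2e_0)+o(1)$, and
$\gamma\to-1/(\kappa+\zeta)$ with
\begin{align}
 \kappa&=g-(e_0,V_2e_0)\nonumber\\
 &=\frac1{2\nu t}\int\frac{d^dp}{(2\pi)^d}
   \frac1{\sum_i(1-\cos p_i)}+O(1).
 \label{eq:kappa}
\end{align}
Only the first two moments of $\xi_x$ enter $\kappa$, and $\kappa>0$ for
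small $t_0$. This completes the derivation of \eq{eq:limit}.

To draw a conclusion about the peak in one dimension, we must show that
the maximum of $F_1$ is not at $u=0$. Let $X$ be the totally skewed
stable variable with $\av e^{-sX}=\exp(s^{3/2})$, independent of
$\Theta$, and let $f$ be its density. By \eq{eq:F}, $F_1$ is the density
of $\Theta^{2/3}X$,
\begin{equation}
 F_1(u)=\av\big[\Theta^{-2/3}f(\Theta^{-2/3}u)\big].
 \label{eq:mix}
\end{equation}
We use two known facts. Stable densities are unimodal \cite{yamazato}.
A stable variable of index $\alpha\in(1,2)$ with mean zero and no
negative jumps is negative with probability $1/\alpha$
\cite{zolotarev}. Fourier inversion gives
\[
 f'(0)=\frac1\pi\mathrm{Re}\int_0^\infty\!dv\,\mathrm iv\,
 e^{(\mathrm iv)^{3/2}}
 =-\frac{\Gamma(4/3)}{\sqrt3\,\pi}<0,
\]
so $f$ is nonincreasing for $u\geq0$. Since $\int\mathcal L_1dx=1$, the
Cauchy-Schwarz inequality bounds $1/\Theta$ by twice the range of the
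Brownian path. All negative moments of $\Theta$ are thus finite. It
follows that $F_1$ is continuously differentiable, vanishes at infinity,
is nonincreasing for $u\geq0$, and has $F_1'(0)<0$. All its global maxima
lie in an interval $[-c_2,-c_1]$, where $0<c_1\leq c_2$ are pure
numbers.

Now broaden each band with $\eta=\eta'w_\pm$. The translates of a
Lorentzian are uniformly bounded and uniformly Lipschitz, so
\eq{eq:limit} implies uniform convergence of the rescaled, broadened
lines. Their maxima therefore approach those of the broadened $F_d$. For
$d=1$ the latter tends uniformly to $F_1$ as $\eta'\to0$. We conclude
that
\begin{equation}
 \Delta^{mp}=\Delta_0-c\,(w_++w_-).
 \label{eq:peak}
\end{equation}
\emph{For $d\geq2$, $c\to1$ as $\sigma\to0$, at any fixed $\eta'$. For
$d=1$, every limit point of $c$, as first $\sigma\to0$ and then
$\eta'\to0$, lies in $[c_1,c_2]$.} For the chain at unit filling, which
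is the system of Ref.~\cite{knap}, this reads
\[
 \Delta_0-\Delta^{mp}
 =c\,\big[1+2^{-1/3}+O(t)\big]\,\sigma^{4/3}t^{-1/3}.
\]

Equation~(\ref{eq:mix}) also yields a statement that involves no
broadening. The sign of $\Theta^{2/3}X$ is that of $X$, so for $d=1$
\begin{equation}
 \int_{E<E_\pm(0)}dE\,A_\pm(0,E)\longrightarrow\tfrac23\,Z_\pm .
 \label{eq:twothirds}
\end{equation}
Arbitrarily weak disorder thus moves two thirds of the quasiparticle
weight into the gap of the pure chain, independently of the filling, the
hopping, and the distribution.

The formal gap behaves differently, by the rare-region argument of
Refs.~\cite{fisher,freericks}. Almost surely there are arbitrarily large
cubes on which the potential is arbitrarily close to $\epsilon_{\min}$.
By (ii) and (iii), a slowly varying wave packet in such a cube has a
particle energy arbitrarily close to $E_+(0)+\epsilon_{\min}$. The same
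holds for holes with $E_-(0)-\epsilon_{\max}$. Since $Q$ is invertible,
the support of the density of states is the almost sure spectrum of $h$.
Hence
\begin{equation}
 \Delta\leq\Delta_0-(\epsilon_{\max}-\epsilon_{\min}).
 \label{eq:true}
\end{equation}
Since $w_\pm=o(\sigma)$, the peak gap does not move at all to first
order in the disorder. It exceeds the formal gap by at least the full
width of the distribution, up to terms of higher order.

We turn to the opposite regime, $t\to0$ at a fixed distribution $q$
without atoms. We choose $\eta=\eta't$ with an arbitrary fixed
$\eta'>0$, so that energies well below the pure bandwidth can be
resolved. Let $q^\eta$ be the broadened distribution. \emph{Then,
uniformly in $k$ and in $1/4\leq E\leq3/4$,}
\begin{equation}
 A^\eta_\pm(k,E)=[\nu_\pm+o(1)]\;q^\eta\big(\pm(E-\tfrac12)\big).
 \label{eq:strong}
\end{equation}

For the proof let $z=E+\mathrm i\eta$, $G=(h-z)^{-1}$,
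$G_0=(h^{(0)}-z)^{-1}$, and $J=h-h^{(0)}$. Constants may depend on
$\eta'$. By \eq{eq:A}, $A^\eta=(\eta/\pi)\|GQe_k\|^2$, while the
broadened distribution in \eq{eq:strong} equals $(\eta/\pi)\rho^2$ with
$\rho=\|G_0e_k\|$. Because $q$ has no atoms, $\eta\rho\to0$, and hence
$t\rho\to0$, uniformly in $E$. We have $G=(1-GJ)G_0$ with $\|GJ\|\leq C$,
and therefore
\begin{multline*}
 \|GQe_k-\sqrt\nu\,G_0e_k\|\\
 \leq C\|G_0JG_0e_k\|+C\|G_0(Q-\sqrt\nu)e_k\| .
\end{multline*}
The function $(Q-\sqrt\nu)e_k$ is bounded pointwise by $Ct$, so the last
term is at most $Ct\rho$. In the first term we write
$J=th^{(1)}+O(t^2)$. Since $h^{(1)}$ connects different sites, at which
the entries of $G_0$ are independent, it contributes at most $Ct\rho^2$.
The remainder contributes at most $Ct^2\rho/\eta$. All three bounds are
$o(\rho)$, which proves \eq{eq:strong}.

In this limit the dependence on the distribution seen in
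Ref.~\cite{knap} becomes an identity. Speckle disorder gives an
asymmetric line. The $\beta$ distribution
$q\propto(\epsilon^{*2}-\epsilon^2)^{b-1}$ with $0<b<1$ gives two peaks
separated by a pseudogap, and it does so at every wave vector. Indeed,
$q^\eta$ is of order $\eta^{b-1}$ at $\pm\epsilon^*$, and it is at most
$C(\eta+r)^{b-1}$ at distance $r$ from the nearer of these points. The
maxima therefore lie within $O(\eta)$ of the edges, and
\begin{equation}
 \Delta^{mp}=1-2\epsilon^*+O(\eta),
\end{equation}
with a constant independent of $\eta'$. Together with \eq{eq:true} this
gives
\[
 \Delta^{mp}-\Delta\geq2d(2n+1)t-O(\eta)-O(t^2).
\]
The peak gap thus misses the term linear in the disorder when the
disorder is weak, and the term linear in the hopping when it is strong.

Finally, independent $\beta$ distributed energies are used in
Ref.~\cite{knap} as a model for two incommensurate lattices. For the gap
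at weak modulation this replacement fails. Take $d=1$ and
$\epsilon_x=\epsilon^*\cos(k_0x+\varphi)$ with $0<k_0\leq\pi$, and let
$\epsilon^*\to0$ at fixed $t$. Section~\ref{sec:method} applies to any
potential, so $h=h_0+\epsilon^*V+O(\epsilon^{*2})$ on
$\ell^2(\mathbb Z)$, where $V$ changes the momentum by $\pm k_0$. Let
$\Pi$ project onto $|k|<k_0/2$. Then $\Pi V\Pi=0$. For a normalized
$\psi$ with $r=\|(1-\Pi)\psi\|$, \eq{eq:disp} gives
\[
 (\psi,[h-E(0)]\psi)\geq r^2/C-C\epsilon^*r-C\epsilon^{*2}.
\]
Minimizing over $r$ shows that $\Delta\geq\Delta_0-O(\epsilon^{*2})$, in
contrast to \eq{eq:true}.

\section{\label{sec:conclusion}Conclusions}

We have determined how disorder moves the particle and hole peaks of the
BH Mott insulator, without truncating the lattice, the occupation
numbers, or the hopping expansion. Weak disorder reduces the peak gap by
a multiple of $\sigma^{4/3}$, $\sigma^2\ln(1/\sigma)$, or $\sigma^2$,
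according to the dimension, and only its variance matters. For $d\leq2$
particle number conservation removes all vertex corrections, so that the
effective masses of the pure system fix the coefficient. In one
dimension two thirds of the weight enter the pure gap. The shape of the
distribution takes over when the disorder dominates the hopping.

Three limitations should be stated. We have not computed $t_0$, so we do
not claim that the value $t=0.05$ of Ref.~\cite{knap} lies in the proven
range. The condition $|\epsilon_x|<1/4$ keeps the lowest bands separate
from the states with an additional particle-hole pair, and it excludes
the largest disorder strength of that work. Lastly, we have not proved
that $F_1$ has a single maximum, that is, that $c_1=c_2$; the exponent
$4/3$ and Eqs.~(\ref{eq:limit}) and (\ref{eq:twothirds}) do not depend on
this. We expect the weak-disorder laws to hold throughout the interior
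of the Mott lobes, but this remains open.

\appendix
\section{\label{app:a}Disorder average of the imaginary-time propagator}

Here we prove that the spectral measure of $[h_1-E(0)]/(\sigma^2g)$ in
the state $e_0$ converges weakly to $F_d$. We classify the terms of the
Dyson series by their coincidence patterns, as is usual in weak-coupling
limits \cite{spohn}. Constants may now depend on $t$ and on the
distribution of $\xi_x$, but not on $\sigma$ or $s$.

The Laplace transform of the measure is
\[
 \Phi(s)=\big(e_0,e^{-\tau[h_1-E(0)]}e_0\big),\qquad
 \tau=\frac{s}{\sigma^2g}.
\]
It suffices to show that $\Phi$ converges to the Laplace transform of
$F_d$ on some interval $0<s<s_0$. Indeed, convergence of moment
generating functions near the origin implies weak convergence
\cite{curtiss}. Applied to the measures tilted by $e^{-s_0u/2}$, this
gives vague convergence of the original measures, and the limit $F_d$
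has total mass one.

The propagator of the pure system is
\[
 P_\tau(x)=\int\frac{d^dp}{(2\pi)^d}\,e^{\mathrm ipx-\tau[E(p)-E(0)]} .
\]
It satisfies $\sum_xP_\tau(x)=1$ but need not be positive. By
\eq{eq:disp} and $|\nabla E(p)|\leq C|p|$, a derivative of order $j$ of
$e^{-\tau[E(p)-E(0)]}$ is bounded by $C(1+\tau)^{j/2}e^{-\tau|p|^2/C}$.
Integration by parts gives
\begin{equation}
 |P_\tau(x)|\leq\frac{C}{(1+\tau)^{d/2}}
 \left(1+\frac{|x|}{\sqrt{1+\tau}}\right)^{-d-1}.
 \label{eq:P}
\end{equation}
In particular $\sum_x|P_\tau(x)|\leq C$. For $s\leq1$ and small
$\sigma$, the definition of $g$ gives, in every dimension,
\begin{equation}
 \int_0^\tau d\tau'\,\sup_x|P_{\tau'}(x)|\leq Cg .
 \label{eq:g}
\end{equation}
Rescaling $p$ also shows that, uniformly in $x$ as $\tau\to\infty$,
\begin{equation}
 P_\tau(x)=\frac{e^{-|x|^2/4D\tau}}{(4\pi D\tau)^{d/2}}+o(\tau^{-d/2}).
 \label{eq:llt}
\end{equation}

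The Dyson series is $\Phi=\sum_{N\geq0}\Phi_N$, with $\Phi_0=1$ and
\begin{multline}
 \Phi_N=(-\sigma)^N\!\int_{\tau_1+\dots+\tau_N\leq\tau}\!\!d^N\tau
 \sum_{y,v,v'}\av[\xi_{y_1}\cdots\xi_{y_N}]\\
 \times\prod_{j=1}^N\lambda(v_j,v_j')\,
 P_{\tau_j}(y_j+v_j-y_{j-1}-v'_{j-1}),
 \label{eq:dyson}
\end{multline}
where all $\tau_j\geq0$ and $y_0=v_0'=0$. In the estimates we hold $v$
and $v'$ fixed; their summation costs a factor $C^N$.

The coincidences among the sites $y_j$ partition $\{1,\dots,N\}$ into
$r$ blocks. Since $\av\xi_y=0$, each block has at least two elements,
and $r\leq N/2$. We call step $j$ \emph{new} if $j$ is the first element
of its block, and \emph{old} otherwise. Regard the blocks and the origin
as vertices and the steps as edges. The new steps then form a spanning
tree. We bound the old propagators by their suprema and sum over the
sites along the tree, starting from its leaves. By \eq{eq:g}, one
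partition contributes at most
\begin{equation}
 C^N\sigma^Ng^{N-r}\tau^r/r! .
 \label{eq:one}
\end{equation}
There are at most $r^N/r!$ partitions with $r$ blocks. Using
$r!\geq(r/e)^r$ and $\sigma^2g\tau=s$, we find that together they
contribute at most
\begin{equation}
 C^Ns^r(\sigma gr)^{N-2r}.
 \label{eq:all}
\end{equation}
We also have the crude bound $|\Phi_N|\leq(C_0\sigma\tau)^N/N!$, which is
at most $2^{-N}$ for $N\geq2eC_0\sigma\tau$. For smaller $N$ we have
$\sigma gr\leq2eC_0s$, and \eq{eq:all} gives $|\Phi_N|\leq(C\sqrt s)^N$.
Hence there is an $s_0>0$ such that $|\Phi_N|\leq2^{-N}$ for all $N$,
all $s<s_0$, and all small $\sigma$. We may therefore pass to the limit
term by term.

Since $\sigma g\to0$, \eq{eq:all} shows that only pairings, $N=2r$,
survive. For these the average in \eq{eq:dyson} equals one. We may let
different pairs occupy the same site, because the added terms obey
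\eq{eq:one} with fewer blocks.

For $d=1$ we measure the times in units of $1/w$ and the positions in
units of $\ell=(D/\sigma)^{2/3}$. Then $D/(w\ell^2)=1$, and the overall
prefactor is $(\sigma w^{-1}\ell^{-1/2})^N=1$. At fixed positive
rescaled times $s_j$, Eqs.~(\ref{eq:P}) and (\ref{eq:llt}) show that the
sums over sites converge to integrals of products of heat kernels. The
offsets $v_j$ and $v_j'$ drop out, and by \eq{eq:ward} the vertices give
$(\pm1)^{2r}=1$. The time integrals converge by dominated convergence,
with the majorant $C\prod_{j\,\mathrm{old}}s_j^{-1/2}$. By Kac's moment
formula for local times, the sum of the limits over all pairings is
\[
 \frac1{2^rr!}\,\av\left(\int\mathcal L_s(x)^2dx\right)^{r}
 =\frac{s^{3r/2}}{r!}\,\av\,\Theta^r ,
\]
where the equality is Brownian scaling. The sum over $r$ is \eq{eq:F}.

For $d\geq2$ we claim that only the pairing $(12)(34)\cdots$ survives.
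Any other pairing has two consecutive new steps $j$ and $j+1$. Fix
$0<\delta<1$. By the argument that led to \eq{eq:one}, the region
$\tau_{j+1}\leq\delta\tau$ contributes $O(\delta)$. In the remaining
region we change the tree. The path later returns to the block of $j$,
so edge $j+1$ lies on a cycle and can be exchanged for an old edge. We
sum along the resulting tree and bound the propagator of edge $j+1$ by
$C(\delta\tau)^{-d/2}$. This replaces one factor $g$ in \eq{eq:one} by
$C\tau(\delta\tau)^{-d/2}$. The ratio of the two tends to zero, for $d=2$
because $g\to\infty$ and for $d\geq3$ because $\tau\to\infty$. Since
$\delta$ is arbitrary, the claim follows.

In the pairing $(12)(34)\cdots$ each new propagator sums to one. Each
old propagator, together with its two vertices, gives
\[
 \Sigma(\tau')=\int\frac{d^dp}{(2\pi)^d}\,|\hat\lambda(p)|^2
 e^{-\tau'[E(p)-E(0)]}\geq0 .
\]
The contribution of this pairing is thus
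\begin{equation}
 \frac{\sigma^{2r}}{r!}\int d^r\tau'\,
 \Big(\tau-\sum_i\tau_i'\Big)_+^r\prod_i\Sigma(\tau_i') .
 \label{eq:ladder}
\end{equation}
For every fixed $\delta>0$ we have
$\int_0^{\delta\tau}\Sigma\,d\tau'=g\,[1+o(1)]$. For $d\geq3$ this is the
definition of $g$. For $d=2$ it follows from
$\Sigma(\tau')\sim1/(4\pi D\tau')$, which uses \eq{eq:ward}, and from
$\ln\tau\sim2\ln(1/\sigma)$. Up to $o(1)$, the expression
(\ref{eq:ladder}) therefore lies between $(1-r\delta)_+^rs^r/r!$ and
$s^r/r!$. Letting $\delta\to0$ and summing over $r$ gives
$\Phi(s)\to e^s$, which is the Laplace transform of a unit mass at
$u=-1$.

\begin{thebibliography}{99}

\bibitem{fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and
D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).

\bibitem{jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and
P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).

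\bibitem{greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch,
and I. Bloch, Nature \textbf{415}, 39 (2002).

\bibitem{fallani} L. Fallani, J. E. Lye, V. Guarrera, C. Fort, and
M. Inguscio, Phys. Rev. Lett. \textbf{98}, 130404 (2007).

\bibitem{pasienski} M. Pasienski, D. McKay, M. White, and B. DeMarco,
Nat. Phys. \textbf{6}, 677 (2010).

\bibitem{clement} D. Cl\'ement, N. Fabbri, L. Fallani, C. Fort, and
M. Inguscio, Phys. Rev. Lett. \textbf{102}, 155301 (2009).

\bibitem{volchkov} V. V. Volchkov \textit{et al.}, Phys. Rev. Lett.
\textbf{120}, 060404 (2018).

\bibitem{freericks} J. K. Freericks and H. Monien, Phys. Rev. B
\textbf{53}, 2691 (1996).

\bibitem{pollet} L. Pollet, N. V. Prokof'ev, B. V. Svistunov, and
M. Troyer, Phys. Rev. Lett. \textbf{103}, 140402 (2009).

\bibitem{gurarie} V. Gurarie, L. Pollet, N. V. Prokof'ev,
B. V. Svistunov, and M. Troyer, Phys. Rev. B \textbf{80}, 214519 (2009).

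\bibitem{knap} M. Knap, E. Arrigoni, and W. von der Linden,
\textit{Excitations in disordered bosonic optical lattices},
arXiv:1007.2716.

\bibitem{roux} G. Roux, A. Minguzzi, and T. Roscilde, New J. Phys.
\textbf{15}, 055003 (2013).

\bibitem{souza} R. S. Souza, A. Pelster, and F. E. A. dos Santos,
New J. Phys. \textbf{25}, 063015 (2023).

\bibitem{schindler} B. Schindler, R. da Silva Souza, and W. Hofstetter,
arXiv:2509.01230.

\bibitem{ffu} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi,
Commun. Math. Phys. \textbf{266}, 777 (2006).

\bibitem{datta} N. Datta and T. Kennedy, J. Stat. Phys. \textbf{108},
373 (2002).

\bibitem{yarotsky} D. A. Yarotsky, arXiv:math-ph/0411042.

\bibitem{halperin} B. I. Halperin, Phys. Rev. \textbf{139}, A104 (1965).

\bibitem{fidder} H. Fidder, J. Knoester, and D. A. Wiersma,
J. Chem. Phys. \textbf{95}, 7880 (1991).

\bibitem{kirkwood} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys.
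\textbf{88}, 569 (1983).

\bibitem{gelfand} M. P. Gelfand, Solid State Commun. \textbf{98}, 11
(1996).

\bibitem{gu} Y. Gu, T. Komorowski, and L. Ryzhik, J. Funct. Anal.
\textbf{274}, 2113 (2018).

\bibitem{yamazato} M. Yamazato, Ann. Probab. \textbf{6}, 523 (1978).

\bibitem{zolotarev} V. M. Zolotarev, \textit{One-Dimensional Stable
Distributions} (American Mathematical Society, Providence, 1986).

\bibitem{spohn} H. Spohn, J. Stat. Phys. \textbf{17}, 385 (1977).

\bibitem{curtiss} J. H. Curtiss, Ann. Math. Stat. \textbf{13}, 430
(1942).

\end{thebibliography}

\end{document}
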